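\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\b}{\mathfrak{b}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\pe}{\mathfrak{pe}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\tp}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\ad}{ad}
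\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Quasi-reductive and maximal spherical subalgebras\\ of basic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify spherical subalgebras with reductive even part in basic Lie superalgebras,
with no restriction on the Borel subalgebra. This is the graded analogue of Kr\"amer's list.
In the general linear and ortho-symplectic cases we also prove that a maximal spherical
subalgebra is parabolic, or has reductive even part, or belongs to an explicit list of
algebras of differential operators. The list includes the Cartan type superalgebras
$W(3)$, $W(4)$, and $S(4)$.
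\end{abstract}

\tableofcontents

\section{Introduction}

A subalgebra $\k$ of a reductive Lie algebra $\g$ is spherical if $\k+\b=\g$ for some Borel
subalgebra $\b$. Reductive spherical subalgebras correspond to affine spherical homogeneous
spaces. They were classified by Kr\"amer \cite{Kr} for simple $\g$, and by Mikityuk \cite{Mik}
and Brion \cite{Br} in general. Their lists consist of the symmetric pairs and a number of
other cases, such as $(\so_{2n+1},\gl_n)$, $(\fsl_{2n+1},\fsp_{2n})$, and $(G_2,\fsl_3)$.

The graded theory was founded by Sherman \cite{Sh1}. He classified spherical indecomposable
representations \cite{Sh2} and studied Iwasawa decompositions \cite{Sh3} for the
super-symmetric pairs of Serganova \cite{Se}. Algethami, Mudrov, and Stukopin constructed
families of spherical subalgebras from graded Satake diagrams, first for one Borel subalgebra
\cite{AMS1} and then for all of them \cite{AMS2}; an affine version is given in \cite{MS}.
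Each of these classifications deals with objects of a prescribed form.
To our knowledge, the graded counterpart of Kr\"amer's problem has remained open.
The difficulty is that Borel subalgebras are not conjugate, and a subalgebra may be spherical
for one of them only.

In this paper we solve the problem for all basic Lie superalgebras, the exceptional ones
included (Theorem \ref{main1}). The answer is more rigid than the non-graded one.
Outside $\gl(n|n)$, the odd part of a spherical subalgebra with reductive even part is all of
$\g_\od$, or one of the two halves of $\g_\od$ in type I, or the odd part of a super-symmetric
subalgebra. In $\gl(n|n)$ there are further cases, and some of them have continuous moduli.

A maximal subalgebra of a simple Lie algebra is parabolic or reductive, so Kr\"amer's list also
describes maximal spherical subalgebras. This fails for superalgebras. For general linear and
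ortho-symplectic $\g$ we determine what has to be added (Theorem \ref{main2}): two series and six
individual algebras of first order differential operators on a Grassmann algebra. Among them are
$W(3)\subset\gl(3|4)$, $S(4)\subset\osp(6|8)$, and $W(4)\subset\osp(8|8)$, up to
one-dimensional extensions. We do not treat this second question for exceptional $\g$.

Our method has some resemblance to that of \cite{AMS2}. There no involution is given in advance. One starts with
mixed vectors $e_\al+c_\al f_{\tilde\al}$, allows every polarization of $\g$, and discards
configurations by local selection rules, which say that certain brackets make the subalgebra
too large. We deal with a subalgebra whose generators are unknown. Passing to the
leading terms of its mixed vectors, we obtain a diagram subject to selection rules, and then we
find which mixtures the diagram admits. The same passage produces a suitable polarization when
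sphericity has to be proved.

Several tools are borrowed from elsewhere. Taking leading terms is a version of the
horospherical contraction, cf.\ \cite{Vin}. Isotropy of $\mathfrak q(n)$ and $\pe(n)$ in
$\gl(n|n)$ is familiar from the theory of Manin--Olshansky triples \cite{LS}. The algebras of
differential operators on $U\tp\La(r)$ occur in Shchepochkina's work on maximal subalgebras
\cite{Shch}, whose line of reasoning we follow in Section \ref{SecReduction}.

Section \ref{SecSph} contains tests for sphericity and the selection rules.
Subalgebras with reductive even part are classified in Section \ref{SecQR}.
In Section \ref{SecMax} we drop the assumption on the even part and describe the maximal
spherical subalgebras.

\section{Spherical subalgebras}
\label{SecSph}
In this section we fix notation and collect the conditions, sufficient and necessary, on which
the classification rests.

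\subsection{Basic Lie superalgebras}
The ground field is $\C$, and all subspaces are graded. Let $\g$ be one of
$$
\gl(V),\quad \osp(V),\quad D(2,1;a),\quad G(3),\quad F(4).
$$
Here $V=E\op O$ has even part $E$ of dimension $m\geqslant 1$ and odd part $O$ of dimension
$n\geqslant 1$. In the ortho-symplectic case $E$ carries a symmetric form, $O$ carries a
symplectic form $\omega$, and
\begin{equation}
\label{osp-bracket}
\g_\ev=\La^2E\op S^2O,\quad \g_\od=E\tp O,\quad
[e\tp w,e'\tp w']=\omega(w,w')\,e\wedge e'+(e,e')\,ww'.
\end{equation}

The algebra $\g$ has an even non-degenerate invariant form. Its root spaces relative to a Cartan
subalgebra $\h\subset\g_\ev$ are one-dimensional, and $[\g_\al,\g_\beta]=\g_{\al+\beta}$ whenever
$\al,\beta,\al+\beta$ are roots \cite{Kac}. A Borel subalgebra is the sum of some $\h$ and the
root spaces of a positive system.

\begin{definition}
A subalgebra $\k\subset\g$ is spherical if $\k+\b=\g$ for at least one Borel subalgebra $\b$.
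It is quasi-reductive if $\k_\ev$ acts on $\g$ semisimply.
\end{definition}
\noindent
Subalgebras of $\fsl(m|n)$ and $\mathfrak{psl}(n|n)$ are included: regard them, or their
preimages, as subalgebras of $\gl(V)$. This affects neither property.

\subsection{Choice of polarization}
\begin{lemma}
\label{independence}
A subalgebra $\k$ is spherical if and only if $\k_\ev$ is spherical in $\g_\ev$ and
$\k_\od+\b_\od=\g_\od$ for some Borel subalgebra $\b$.
\end{lemma}
\begin{proof}
Let $g$ run over the connected group of $\g_\ev$. The conditions $\k_\ev+g\b_\ev=\g_\ev$ and
$\k_\od+g\b_\od=\g_\od$ are Zariski open. If each holds somewhere, they hold simultaneously.
\end{proof}
\noindent
Thus our task is to list the odd parts. The next lemma reads a polarization off the leading
terms of $\k$.

\begin{lemma}
\label{isotropic}
A subalgebra $\k$ that contains a maximal isotropic subspace of $\g$ is spherical.
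\end{lemma}
\begin{proof}
Pick $z\in\h$ on which the roots take distinct non-zero real values, and let $\k^\infty$ be the
limit of $\exp(t\ad z)\k$ as $t\to+\infty$. It is an $\h$-stable subalgebra. It contains an
$\h$-stable maximal isotropic subspace, hence one of $\g_{\pm\al}$ for every root $\al$.
In particular, the even part of $\mathfrak r=\h+\k^\infty$ is parabolic in $\g_\ev$.

Among the positive systems whose even roots belong to $\mathfrak r$, choose one with the largest
number of roots in $\mathfrak r$. Suppose that its simple root $\al$ is not in $\mathfrak r$.
Then $\al$ is odd and $\g_{-\al}\subset\mathfrak r$. If $\al$ is not isotropic, then
$\g_\al=[\g_{2\al},\g_{-\al}]\subset\mathfrak r$. If it is isotropic, the odd reflection in $\al$
increases the number of roots in $\mathfrak r$. Both are impossible, so $\mathfrak r$ contains all
positive roots. The opposite Borel subalgebra satisfies $\k^\infty+\b=\g$. This condition is open
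and $\b$ is $\h$-stable, whence $\k+\b=\g$.
\end{proof}

The second test is the Iwasawa decomposition, cf.\ \cite{Sh3}. Let $\g=\k\op\p$ be the eigenspace
decomposition of an involutive automorphism; we call such $\k$ super-symmetric.
Let $\fa\subset\p_\ev$ be a Cartan subspace.
\begin{lemma}
\label{iwasawa}
If the centralizer of $\fa$ in $\p_\od$ is zero, then $\k$ is spherical.
\end{lemma}
\begin{proof}
The centralizer of $\fa$ in $\g$ lies in $\k+\fa$, and the involution exchanges opposite weight
spaces of $\fa$. Take for $\b$ a Borel subalgebra that contains $\fa$ and its positive weight spaces.
\end{proof}

Here is the principal example. Let $\g=\g(V)$ be $\gl(V)$ or $\osp(V)$, and let $V=V_1\op V_2$,
orthogonally in the second case, with $\dim V_i=(m_i|n_i)$. The subalgebra
$\k^+=\g(V_1)\op\g(V_2)$ is super-symmetric, and
\begin{equation}
\label{excess}
\dim\k^+_\od-\tfrac12\dim\g_\od=c\,(m_1-m_2)(n_1-n_2),
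\end{equation}
with $c=1$ and $c=\frac12$, respectively. The non-zero weights of $\fa$ in $E$ differ from those in $O$.
If $m_1\geqslant m_2$ and $n_1\geqslant n_2$, the zero weight space lies in $V_1$. Then
\begin{equation}
\label{centralizer}
\text{the centralizer of $\fa$ in $\g_\od$ is contained in $\g(V_1)$.}
\end{equation}

\subsection{Selection rules}
Since $\b_\od$ has half the dimension of $\g_\od$, every spherical $\k$ satisfies
\begin{equation}
\label{half}
\dim\k_\od\geqslant\tfrac12\dim\g_\od .
\end{equation}
The right-hand side is $mn$ for $\gl(V)$ and $mn/2$ for $\osp(V)$. The second rule discards
subalgebras that pass this count.

\begin{lemma}
\label{rigid}
Let $m_1\geqslant m_2$ and $n_1\geqslant n_2$. If a spherical subalgebra $\k\subset\k^+$ contains
$\g(V_1)_\od$, then $\k_\od=\k^+_\od$.
\end{lemma}
\begin{proof}
Let $\k+\b=\g$. Then $\b_\ev$ lies in the open orbit of the group of $\k^+_\ev$ on the flag variety
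of $\g_\ev$. By the non-graded Iwasawa decomposition, $\b_\ev$ contains a Cartan subspace $\fa$.
Take $z\in\fa$ and $y\in\k^+_\od\cap\b$. The number $([z,y],x)=(z,[y,x])$ vanishes for
$x\in\k^+_\od$, because $\fa\perp\k^+$. It vanishes for $x\in\b_\od$, because $\b$ is orthogonal to
its nil-radical. Hence $[z,y]=0$, and $y\in\g(V_1)$ by (\ref{centralizer}). Therefore
$\k^+_\od=\k_\od+(\k^+_\od\cap\b)=\k_\od$.
\end{proof}

The remaining rules concern quasi-reductive $\k$ and express the inclusion
$[\k_\od,\k_\od]\subset\k_\ev$. We use them without further reference. Brackets of odd elements
preserve every $\k_\ev$-submodule of $V$. The image of $\k_\ev$ in $\gl(E)$ has no non-zero ideal
consisting of nilpotent operators.

We may and will replace $\k_\ev$ with its algebraic hull. For matrix $\g$, a simple ideal of
$\k_\ev$ is called a {\em link} if it acts non-trivially on both $E$ and $O$. For exceptional $\g$,
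a link is a simple ideal that projects non-trivially to more than one simple factor of $\g_\ev$.
We need the following extract from the non-graded tables.

\begin{propn}[\cite{Kr,Mik,Br}]
\label{even}
Let $\k_\ev$ be a reductive spherical subalgebra of $\g_\ev$.
\begin{itemize}
\item[i)] Let $\g=\gl(V)$. Each of $E,O$ is irreducible or is a sum of two non-isomorphic
irreducible submodules; no simple ideal of $\k_\ev$ acts non-trivially on both of these summands.
If there is a link then, up to exchange of $E$ and $O$, it is $\fsl_n$, and $E=E_1\op E_2$ with
$\dim E_1=n$ and $E_2$ possibly zero. The link acts on each of $E_1,O$ by the vector representation
or its dual.
\item[ii)] Let $\g=\osp(V)$. The image of $\k_\ev$ in $\fsp(O)$ is $\fsp(O_1)\op\fsp(O_2)$ with
$O=O_1\perp O_2$, or $\gl(U)\op\fsp(O_1)$ with $O=(U\op U^*)\perp O_1$; zero summands $O_j$ are allowed.
A link occurs only in the first case and is one of the $\fsp(O_j)$. Then $E=F\perp F^\perp$, where the
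link acts trivially on $F^\perp$, and one of the following holds:
$$
\begin{array}{lll}
\dim O_j=2, & F\simeq S^2O_j, & m\leqslant 4;\\
\dim O_j=2, & F\simeq O_j\op O_j, & m\leqslant 6;\\
\dim O_j=4, & F\simeq \La^2O_j/\C, & m\leqslant 6.
\end{array}
$$
Two links occur only if $m=n=4$ and $E\simeq O_1\tp O_2$.
\item[iii)] For $G(3)$ and $F(4)$ there are no links. The image of $\k_\ev$ in $G_2$ is $G_2$,
$\fsl_3$, or $\so_4$. Its image in $\so_7$ is $\so_7$, $\so_6$, $\so_2\op\so_5$, $\so_3\op\so_4$,
$\gl_3$, or $G_2$.
\end{itemize}
The image of $\k_\ev$ in a factor $\fsl_2$ of $\g_\ev$ is $\fsl_2$ or a Cartan subalgebra.
\end{propn}

\section{Quasi-reductive spherical subalgebras}
\label{SecQR}
Throughout this section $\k$ is quasi-reductive and spherical, and $\k_\od\ne\g_\od$.
We find the candidates for $\k_\od$ type by type, and then prove that all of them occur.

\subsection{General linear $\g$}
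\subsubsection{The diagram of $\k$}
Decompose $E$ and $O$ into irreducible $\k_\ev$-modules. Then $\g_\od$ is the sum of the {\em cells}
$\Hom(X,Y)$, where $X,Y$ are summands of opposite parity. A cell is irreducible unless a link acts
on both $X$ and $Y$.

The torus of operators that are scalar on each summand centralizes $\k_\ev$. Let $\k'_\od$ be the
limit of $\k_\od$ along its generic one-parameter subgroup. Then $\k_\ev\op\k'_\od$ is a subalgebra,
$\k'_\od\simeq\k_\od$ as a $\k_\ev$-module, and $\k'_\od$ is the sum of its intersections with the
cells. Draw an arrow $X\to Y$ if $\k'_\od$ meets $\Hom(X,Y)$. As $Y$ is irreducible, operators along
two consecutive arrows have a non-zero composition. This gives the rule
\begin{equation}
\label{arrows}
X\to Y\to X'\quad\Longrightarrow\quad X'=X.
\end{equation}
A link $\s$ has equal trace forms on $E$ and $O$, so it is orthogonal to $\k_\ev$. By invariance of the form,
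\begin{equation}
\label{link-isotropy}
[\s,\k_\od]\perp\k_\od,\qquad [\s,\k'_\od]\perp\k'_\od.
\end{equation}

\begin{lemma}
\label{three cases}
One of the following holds.
\begin{itemize}
\item[a)] There is a link, $m=n$, and both $E$ and $O$ are irreducible.
\item[b)] $\k'_\od$ is $\Hom(O,E)$ or $\Hom(E,O)$.
\item[c)] There is no link, and $\gl(V_1)_\od\subset\k'_\od\subset\gl(V_1)_\od\op\gl(V_2)_\od$.
Here $V_i=E_i\op O_i$, the summands $E_1,O_1$ are irreducible, and $E_2,O_2$ are irreducible or zero.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose there is no link. If there are two opposite arrows between $E_1$ and $O_1$, no other arrow
touches these summands by (\ref{arrows}), and we get c). Otherwise (\ref{half}) requires exactly one
arrow between any two summands of opposite parity. By (\ref{arrows}) each summand is a source or a
sink, which gives b).

Now let $\s$ be a link as in Proposition \ref{even} i), with $E_2\ne0$. If no arrow touches $E_2$, then
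$\k'_\od\subset\gl(E_1\op O)_\od$. The $\s$-invariants of this space have dimension at most $2$, so
(\ref{link-isotropy}) gives $\dim\k'_\od\leqslant n^2+1<mn$. Hence there is an arrow, say $O\to E_2$.
It excludes $E_1\to O$. It also excludes $E_2\to O$, since otherwise $\k_\ev$ would contain $\fsl(O)$
acting trivially on $E$. So $\k'_\od\subset\Hom(O,E)$, with equality by (\ref{half}).
\end{proof}

\subsubsection{Special subalgebras of $\gl(n|n)$}
Identify $E$ with $O$ and $\g_\od$ with $\gl_n\tp\C^2$. For a line $\ell\subset\C^2$ and a non-zero
subspace $L\subset\C^2$, set
$$
Q(\ell,L)=(\fsl_n\tp\ell)\op(1\tp L).
$$
If $L=\ell$ is not a coordinate line, this is the odd part of $\mathfrak q(n)$.
Alternatively, identify $O$ with $E^*$. Then $\g_\od=S^2E\op\La^2E\op S^2E^*\op\La^2E^*$, and
$S^2E\op\La^2E^*$ is the odd part of $\pe(n)$. For $n=4$ one can replace $\La^2E^*$ by the graph of an
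$\fsl_4$-isomorphism $\La^2E^*\to\La^2E$. The result is the odd part of Sergeev's algebra $\mathfrak{as}$.

\begin{propn}
\label{case a}
In case a), $\k_\od$ is, up to an automorphism of $\g$, one of $Q(\ell,L)$, $\Hom(O,E)$, $\pe(n)_\od$,
and $\mathfrak{as}_\od$. Each of them is the odd part of a quasi-reductive spherical subalgebra.
\end{propn}
\begin{proof}
Let $\s$ be the link. We have $\k_\od=[\s,\k_\od]\op\k_\od^\s$, with isotropic first summand.
If $E\simeq O$ over $\s$, then (\ref{half}) leaves only $Q(\ell,L)$. Otherwise $n\geqslant3$,
$O\simeq E^*$, there are no invariants, and $\k_\od$ is a maximal isotropic submodule. The four summands of
$\g_\od$ are pairwise non-isomorphic, except that $\La^2E\simeq\La^2E^*$ for $n=4$. This gives the other cases.

Conversely, each of these spaces $\k_\od$ satisfies (\ref{link-isotropy}). Hence $[\k_\od,\k_\od]$ is
orthogonal to $\s$ and to $1$, that is, it lies in the maximal isotropic subspace $\s\op\C1$ of $\g_\ev$.
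The subalgebra $\s\op\C1\op\k_\od$ is spherical by Lemma \ref{isotropic}.
\end{proof}

Now let $m=n=2$. Then $\g_\od\simeq E\tp O\tp\C^2$ over $\fsl(E)\op\fsl(O)$. Denote by $\omega$ a
symplectic form on each of the three factors. Up to a non-zero constant, the $\fsl(E)$-component of
$[e\tp w\tp v,e'\tp w'\tp v']$ is $\omega(w,w')\omega(v,v')\,ee'\in S^2E$. The $\fsl(O)$-component is
similar, and the rest is scalar. For a basis $e_1,e_2$ of $E$ and lines $\ell_1,\ell_2\subset\C^2$, set
$$
T(\ell_1,\ell_2)=(e_1\tp O\tp\ell_1)\op(e_2\tp O\tp\ell_2).
$$
Together with $e_1e_2$, $\fsl(O)$, and $1$, it spans a quasi-reductive subalgebra. This subalgebra is
spherical. Indeed, if $\ell_1\ne\ell_2$, a complement to $T(\ell_1,\ell_2)$ is $(e_1+e_2)\tp O\tp\C^2$.
If $\ell_1=\ell_2$, a complement is $\Hom(O,E)$ or $\Hom(E,O)$. All three are odd parts of Borel subalgebras.

\begin{propn}
\label{gl22}
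If $m=n=2$ and there is no link, then $\k_\od$ is, up to an automorphism, $T(\ell_1,\ell_2)$ or the odd part of
$\gl(1|1)\op\gl(1|1)$.
\end{propn}
\begin{proof}
If $\k_\ev$ contains both $\fsl(E)$ and $\fsl(O)$, then $\k_\od=T(\ell,\ell)$. Suppose it contains $\fsl(O)$
and preserves the lines $\C e_i$. Then $\k_\od\simeq R\tp O$ with $R\subset E\tp\C^2$. The coefficients of
$e_i^2$ in the brackets vanish, so $R$ projects into a line in $e_i\tp\C^2$. By (\ref{half}),
$\k_\od=T(\ell_1,\ell_2)$.

Finally, let $\k_\ev$ be diagonal in bases $e_i$ and $w_j$, and write $x=\sum e_i\tp w_j\tp x_{ij}$ for
$x\in\k_\od$. Since $[x,x]$ is diagonal, the vectors $x_{ij}$ in one row or one column are proportional.
If two entries in a row or column are not identically zero on $\k_\od$, all elements of $\k_\od$ are
decomposable in $(E\tp O)\tp\C^2$. A space of such tensors of dimension at least $4$ is $T(\ell,\ell)$.
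Otherwise only two opposite entries occur, and we get $\gl(1|1)\op\gl(1|1)$.
\end{proof}

\subsubsection{Admissible mixtures}
From now on $(m,n)\ne(2,2)$ and case a) is excluded. We recover $\k_\od$ from $\k'_\od$.

\begin{propn}
\label{case b}
In case b), $\k_\od$ is $\Hom(O,E)$, $\Hom(E,O)$, or the odd part of $\mathfrak q(1)\subset\gl(1|1)$, or the odd part
of $\osp(V)$ for a form that is symmetric on one of $E,O$ and skew on the other.
\end{propn}
\begin{proof}
Let $\k'_\od=\Hom(O,E)$. Then $\k_\od$ is the graph of a $\k_\ev$-map
$\varphi\colon\Hom(O,E)\to\Hom(E,O)$, and $\bigl(x\varphi(x),\varphi(x)x\bigr)\in\k_\ev$ for all $x$.
Assume $\varphi\ne0$.

Suppose that $E$ and $O$ are irreducible. Then both carry $[\k_\ev,\k_\ev]$-invariant forms, which can be
scaled so that $\varphi(x)$ is the adjoint $x^\dagger$. If their symmetry types differ, we get $\osp(V)$.
Otherwise the products $xx^\dagger$ span the self-adjoint operators on $E$. The image of $\k_\ev$ consists of
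skew-adjoint operators plus scalars, so all self-adjoint operators are scalar. The same holds for $O$.
Hence $m=n=1$, or $m=n=2$, which is excluded.

Now let $E=E_1\op E_2$. Denote the components of $x$ by $x_i\colon O\to E_i$ and those of $\varphi(x)$ by
$\varphi_i(x)\colon E_i\to O$. We have $x_1\varphi_2(x)=0$. So every row of $x_1$ annihilates $\varphi_2(x)$.
As the rows of $x$ vary independently, $\varphi_2(x)$ cannot depend on any other row. Thus $\varphi_2=0$ if
$\dim E_1\geqslant2$. If $\dim E_1=1$, then $\varphi_2(x)e=\psi_e(x_1)$ with skew maps $\psi_e\colon O^*\to O$.
The same applies to $\varphi_1$. We may assume $\varphi_2\ne0$ and $\dim E_1=1$.

Suppose $\dim E_2\geqslant2$. Then $\varphi_1=0$ and $\Hom(O,E_2)\subset\k_\od$. The map $e\mapsto\psi_e$ embeds
$E_2$ in $\La^2O$ over $[\k_\ev,\k_\ev]$, so there is a link acting on $E_2$ and $O$. The bracket of
$x_1+\varphi(x_1)$ with $e\tp x_1\in\Hom(O,E_2)$ is zero on $E$ and equals $\psi_e(x_1)\tp x_1$ on $O$. For suitable
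$e$ and $x_1$ it has rank one. But by Proposition \ref{even} i), an element of $\k_\ev$ that vanishes on $E$ is
scalar on $O$. This contradiction shows that $m=2$.

In the same way, $n=2$ if $O$ is reducible. So we may assume that $m=2$ and $O$ is irreducible. Then
$\varphi_2(x)=\psi(x_1)$ with an invariant symplectic form $\psi$, and $n\geqslant4$. By Schur's lemma,
$\varphi_1(x)=c\,\psi(x_2)$. The operator $\varphi(x)x=c\,\psi(x_2)\tp x_1+\psi(x_1)\tp x_2$ lies in
$\fsp(O)\op\C$ for all $x$ only if $c=1$. This is $\osp(2|n)$.
\end{proof}

\begin{propn}
\label{case c}
In case c), $\k_\od=\gl(V_1)_\od\op\gl(V_2)_\od$.
\end{propn}
\begin{proof}
The algebra $\k_\ev$ contains $[\k'_\od,\k'_\od]\supset\fsl(V_1)_\ev$. We claim that $\Hom(O_1,E_1)$ is not
isomorphic to a cell outside $\gl(V_1)$. An isomorphism with a cell in $\gl(V_2)$ would make all four summands
one-dimensional. The cells $\Hom(O_1,E_2)$ and $\Hom(O_2,E_1)$ are excluded by $E_1\not\simeq E_2$ and
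$O_1\not\simeq O_2$. By symmetry it remains to consider $\Hom(E_2,O_1)$.

An isomorphism with this cell requires $\dim E_1=\dim E_2=1$. Then $\k'_\od\supset\gl(V_2)_\od$ by
(\ref{excess}) and (\ref{half}). If $O_2\ne0$, the two cells are distinguished by the centre of
$\fsl(V_2)_\ev\subset\k_\ev$. If $O_2=0$, they are distinguished by $\fsl(O)$ for $n\geqslant3$, and by the identity
operator of $V_1$ for $n=1$. This proves the claim, and its dual.

Since $\k_\od\simeq\k'_\od$, it follows that $\gl(V_1)_\od\subset\k_\od$. Brackets with $\gl(V_1)_\od$ must preserve
$V_1$ and $V_2$, so $\k\subset\k^+$. If the right-hand side of (\ref{excess}) is zero, we are done by (\ref{half}).
If $m_1>m_2$ and $n_1>n_2$, apply Lemma \ref{rigid}. If $m_1<m_2$ and $n_1<n_2$, then $\k_\od\ne\k^+_\od$ would give
$\dim\k_\od\leqslant2m_1n_1+m_2n_2<mn$.
\end{proof}

\subsection{Ortho-symplectic $\g$}
We use the decomposition of $O$ from Proposition \ref{even} ii). If $\fsp(O_j)$ does not come from a link,
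it is contained in $\k_\ev$. It then splits off from $\k_\od$ a direct summand
$$
\k_\od\cap(E\tp O_j)=E_j\tp O_j,
$$
where $E_j\subset E$ is a submodule. If there are two links, the central element of the first $SL_2$ acts on
$E\tp O_1$ and $E\tp O_2$ with opposite signs. So in all cases $\k_\od$ is the sum of its intersections with the
spaces $E\tp O_j$ and $E\tp(U\op U^*)$.

\begin{lemma}
\label{osp-link}
If $\fsp(O_j)$ comes from a link $\s$, then $\dim\k_\od\cap(E\tp O_j)<\frac12\dim (E\tp O_j)$.
\end{lemma}
\begin{proof}
We first show that $\k_\od$ contains no vector $e\tp w$ with $e\in F$ and $w\in O_j$ highest vectors for $\s$.
Suppose it does. We can take for $e$ a weight vector of $\k_\ev$ that lies in an irreducible submodule of $F$.
Let $w'\in O_j$ be a lowest vector.

If $F$ is irreducible over $\k_\ev$, then $\k_\od$ also contains $e'\tp w'$, with $e'$ of the weight opposite to
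that of $e$. The bracket of these two vectors is dual to an isotropic root. It acts on $e$ and on $w$ by opposite
non-zero scalars. Up to a common factor, its $\so(E)$-part therefore projects to a non-zero dominant element of $\s$,
and its $\fsp(O)$-part to an anti-dominant one. So it is not in $\k_\ev$. If $F$ is reducible, then $e$ lies in an
isotropic submodule $P\simeq O_j$ of dimension $2$. Take for $e'$ the lowest vector of $P$. The bracket
(\ref{osp-bracket}) spans $\La^2P$, an ideal of nilpotent operators. This is impossible too.

Hence $\k_\od\cap(E\tp O_j)$ lies in the sum of the lower $\s$-isotypic components. In the three cases of
Proposition \ref{even} ii), this sum has dimension $2m-4$, $2m-6$, and $4m-16$, against the bounds $m$, $m$, and $2m$.
The bound is never exceeded, and it is reached only if $F^\perp\ne0$. But $\k_\od$ cannot contain $F^\perp\tp O_j$, which
generates $\fsp(O_j)$ acting trivially on $E$.
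\end{proof}

\begin{propn}
\label{osp}
The space $\k_\od$ is the odd part of $\osp(V_1)\op\osp(V_2)$ or of $\gl(\frac m2|\frac n2)$, or else $m=2$ and
$\k_\od=P\tp O$ for an isotropic line $P\subset E$.
\end{propn}
\begin{proof}
The projections of $\k_\od$ to $E\tp U$ and $E\tp U^*$ are $\fsl(U)$-stable, so they equal $P\tp U$ and $P'\tp U^*$.
The brackets have no components in $S^2U$ and $S^2U^*$, whence $P$ and $P'$ are isotropic. Thus $\k_\od$ occupies at most
half of $E\tp(U\op U^*)$.

Let $O=U\op U^*$. By (\ref{half}), $\dim P=\dim P'=\frac m2$ and $\k_\od=(P\tp U)\op(P'\tp U^*)$. The image of
$\k_\ev$ in $\so(E)$ contains the ideal $(P\cap P')\wedge P$ of nilpotent operators. Hence either $P\cap P'=0$, which
gives $\gl(\frac m2|\frac n2)$, or $P=P'$ is a line.

Otherwise, by Lemma \ref{osp-link} and (\ref{half}), there is a non-zero summand without a link, say $O_1$, with
$\dim E_1\geqslant\frac m2$. The brackets preserve $O_1$, so
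$$
\k_\od\subset(E_1\tp O_1)\op(E_1^\perp\tp O_1^\perp).
$$
The image of $\k_\ev$ contains the ideal $(E_1\cap E_1^\perp)\wedge E_1$ of nilpotent operators. Hence $E_1$ is an isotropic
line or is non-degenerate. In the first case $m=2$ and $\k_\od=E_1\tp O$. In the second case put $V_1=E_1\op O_1$.
Then $\k\subset\k^+$ and $m_1\geqslant m_2$. If $n_1\geqslant n_2$, Lemma \ref{rigid} gives $\k_\od=\k^+_\od$.
If $n_1<n_2$, the same follows from (\ref{excess}) and (\ref{half}).
\end{proof}

\subsection{Exceptional $\g$}
For $D(2,1;a)$ we have $\g_\ev=\fsl_2^{\op3}$ and $\g_\od=\C^2\tp\C^2\tp\C^2$. The odd roots are
$\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$, and the numbers $\sigma_i=(\varepsilon_i,\varepsilon_i)$ are non-zero with
sum zero. If two of them coincide, then $\g\simeq\osp(4|2)$. So we assume that they are distinct.

\begin{propn}
\label{D21}
For $\g=D(2,1;a)$, the space $\k_\od$ is the odd part of a root subalgebra $\osp(2|2)\op\so_2$.
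\end{propn}
\begin{proof}
Let $u_\pm$ be the weight basis of $\C^2$. Suppose a link is diagonal in the first two factors only. By (\ref{half}),
$\k_\od$ contains $S^2\C^2\tp u_+$ or $S^2\C^2\tp u_-$. Its brackets give a root vector of the third factor, so this factor
lies in $\k_\ev$ and $\k_\od\supset S^2\C^2\tp\C^2$. Then $\k_\ev$ contains
$[\g_\al,\g_{-\al}]=\C\sum\sigma_ih_i$, where $\al=\sum\varepsilon_i$ and $h_i$ are the coroots. This forces $\sigma_1=\sigma_2$.

Suppose $\k_\ev$ is diagonal in all three factors. Then $\g_\od\simeq\C^4\op\C^2\op\C^2$. The summand $\C^4$ contains
$\g_{\pm\al}$ and is excluded as above. So $\k_\od=\C^2\op\C^2$ contains
$x=(u_+\tp u_--u_-\tp u_+)\tp u_+$. But $[x,x]$ is a non-zero element of the third factor.

Hence there is no link, and $\k_\ev\supset\h$ by a dimension count. Among four odd roots there are two that agree in
exactly one sign, say the first. Their sum is a root, so $\k_\ev$ contains the first factor. Then $\k_\od$ is given by at least
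two pairs of signs of $\varepsilon_2,\varepsilon_3$. If two of these pairs differ in just one place, the same argument puts
another factor in $\k_\ev$, and $\k_\od=\g_\od$. So there are exactly two pairs, and they are opposite.
\end{proof}

For $G(3)$ and $F(4)$ we have $\g_\ev=\g'\op\fsl_2$ and $\g_\od=M\tp\C^2$. Here $M$ is the $7$-dimensional module of $\g'=G_2$
or the spinor module of $\g'=\so_7$. The bracket has the form (\ref{osp-bracket}), with $e\wedge e'$ replaced by a non-zero
multiple of its orthogonal projection to $\g'\subset\so(M)$.

\begin{propn}
\label{G3F4}
For $G(3)$, the space $\k_\od$ is the odd part of the root subalgebra $D(2,1;3)$. For $F(4)$, it is the odd part of one of
the root subalgebras $D(2,1;2)\op\fsl_2$, $\fsl(4|1)$, and $\osp(2|4)\op\so_2$.
\end{propn}
\begin{proof}
Let $\mathfrak c$ be the image of $\k_\ev$ in $\g'$. The spinor weights of $\so_7$ are the vertices of a cube. They form two
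tetrahedra, and the sum of two distinct vertices of one tetrahedron is a short root.

Suppose $\fsl_2\subset\k_\ev$. Then $\k_\od=P\tp\C^2$ for a proper submodule $P\subset M$ of dimension at least $4$, and $\La^2P$
projects into $\mathfrak c$. If $\mathfrak c$ is $\fsl_3\subset G_2$, or one of $\so_6$, $\gl_3$, $\so_2\op\so_5$, then $P$ has two
weights whose sum is a short root outside $\mathfrak c$. If $\mathfrak c=G_2\subset\so_7$, then $\dim P=7$. The complement of $G_2$ in
$\so_7$ is orthogonal to $\La^2P$, so it equals $P\wedge P^\perp$; but that space generates $\so_8$. We are left with
$\mathfrak c=\so_4$ and $\mathfrak c=\so_3\op\so_4$, where $P$ is irreducible of dimension $4$. These give $D(2,1;3)$ and
$D(2,1;2)\op\fsl_2$.

Otherwise $\k_\ev$ projects to a Cartan subalgebra of $\fsl_2$. The projections $P\tp u_+$ and $P'\tp u_-$ of $\k_\od$ then have
isotropic $P,P'$. By (\ref{half}), $\g=F(4)$, both have dimension $4$, and $\k_\od=(P\tp u_+)\op(P'\tp u_-)$. Such submodules exist only for
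$\mathfrak c=\so_6$, $\gl_3$, $\so_2\op\so_5$.

In the first two cases $\mathfrak c$ has no short roots, and $P$ contains three vertices of one tetrahedron. So $P'$ is the other
tetrahedron, and by symmetry $P$ is the first one. This is $\fsl(4|1)$. In the last case each of $P,P'$ is one of two opposite faces of
the cube. Equal faces would produce a short root outside $\mathfrak c$, and opposite faces give $\osp(2|4)\op\so_2$.
\end{proof}

\subsection{The graded Kr\"amer list}
The spaces found above are collected in Table \ref{T1}. Where a subalgebra is named, we mean its odd part.
The inequalities come from (\ref{excess}) and (\ref{half}).

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l}
 & $\g$ & $\k_\od$ & conditions\\ \hline
1 & $\gl(m|n)$ & $\gl(m_1|n_1)\op\gl(m_2|n_2)$ & $(m_1-m_2)(n_1-n_2)\geqslant0$\\
2 & $\gl(m|n)$ & $\osp(m|n)$ or $\osp(n|m)$ & $n$, respectively $m$, even\\
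3 & $\gl(m|n)$ & $\Hom(O,E)$ & \\
4 & $\gl(n|n)$ & $Q(\ell,L)$, including $\mathfrak q(n)$ & \\
5 & $\gl(n|n)$ & $\pe(n)$ & \\
6 & $\gl(4|4)$ & $\mathfrak{as}$ & \\
7 & $\gl(2|2)$ & $T(\ell_1,\ell_2)$ & \\ \hline
8 & $\osp(m|n)$ & $\osp(m_1|n_1)\op\osp(m_2|n_2)$ & $(m_1-m_2)(n_1-n_2)\geqslant0$\\
9 & $\osp(m|n)$ & $\gl(\frac m2|\frac n2)$ & $m$ even\\
10 & $\osp(2|n)$ & $P\tp O$ & $P$ an isotropic line\\ \hline
11 & $D(2,1;a)$ & root subalgebras $\osp(2|2)\op\so_2$ & $\g\not\simeq\osp(4|2)$\\
12 & $G(3)$ & $D(2,1;3)$ & \\
13 & $F(4)$ & $D(2,1;2)\op\fsl_2$, $\fsl(4|1)$, $\osp(2|4)\op\so_2$ &
\end{tabular}
\caption{Odd parts of quasi-reductive spherical subalgebras}
\label{T1}
\end{table}

\begin{thm}
\label{main1}
A quasi-reductive subalgebra $\k\subset\g$ is spherical if and only if $\k_\ev$ is spherical in $\g_\ev$ and $\k_\od$ is either
$\g_\od$ or, up to an automorphism of $\g$, an entry of Table \ref{T1}. Every entry occurs.
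\end{thm}
\begin{proof}
Necessity is the content of Lemma \ref{three cases} and the propositions of this section. By Lemma \ref{independence}, it remains
to find one quasi-reductive spherical subalgebra for each entry. In rows 3 and 10 take the parabolic subalgebra $\g_\ev\op\k_\od$.
Rows 4--6 are covered by the proof of Proposition \ref{case a}, which also applies for $n=1$, and row 7 was treated before
Proposition \ref{gl22}.

The subalgebras in the other rows are super-symmetric \cite{Se}, and we apply Lemma \ref{iwasawa}. For rows 1 and 8 use
(\ref{centralizer}). In row 2, $\fa$ contains the identity operator of $E$. In rows 9, 11, and 13, it contains a Cartan subalgebra
of a factor $\fsp(O)$, $\fsl_2$, or $\so_7$ of $\g_\ev$. In all these cases its odd centralizer is zero.
In row 12, $\fa$ is a Cartan subalgebra of $G_2$, and its odd centralizer has dimension $2$. A generic element of $\fa$ identifies
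$\k_\od/\k_\od^\fa$ with $\p_\od/\p_\od^\fa$. Since $\dim\k_\od=8$ and $\dim\p_\od=6$, we get $\p_\od^\fa=0$.
\end{proof}

For a given entry, $\k_\ev$ is any member of the non-graded list that contains $[\k_\od,\k_\od]$ and preserves $\k_\od$.
For example, row 8 yields the non-symmetric spherical subalgebra $\osp(m|n-2)\op\gl_1$ for $n\geqslant4$.

\begin{corollary}
Let $\g\ne\gl(n|n)$. The odd part of a quasi-reductive spherical subalgebra is either a $\g_\ev$-submodule of $\g_\od$ or the odd
part of a super-symmetric subalgebra.
\end{corollary}

\section{Maximal spherical subalgebras}
\label{SecMax}
In this section $\g$ is $\gl(V)$ or $\osp(V)$, and $\k_\ev$ is arbitrary. We construct irreducible spherical subalgebras that are
not quasi-reductive, and then show that they complete the picture.

\subsection{Algebras of differential operators}
Let $\La(r)$ be the Grassmann algebra on $\xi_1,\dots,\xi_r$, with homogeneous components $\La^j$ and maximal ideal $\fm$.
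Denote by $W(r)$ its algebra of derivations and by $S(r)$ the divergence-free subalgebra. The action of $W(r)$ on half-densities
preserves the Berezin form $\int fg$, whose parity is that of $r$. This action is meant in the ortho-symplectic rows of Table \ref{T2}.
In row c the summand $\C$ consists of scalars, and in row f it is spanned by the grading operator.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l|l}
 & $\g$ & $\k$ & $V$ & conditions\\ \hline
a & $\gl(p+q|p+q)$ & $\bigl(\gl(p|q)\tp\La(1)\bigr)\rtimes W(1)$ & $\C^{p|q}\tp\La(1)$ & $p,q\geqslant1$\\
b & $\gl(2^{r-1}|2^{r-1})$ & $\La(r)\rtimes W(r)$ & $\La(r)$ & $r=2,3$\\
c & $\gl(3|4)$ & $W(3)\op\C$ & $\La(3)/\C$ & \\ \hline
d & $\osp(2p|2p)$ & $\bigl(\pe(p)\tp\La(1)\bigr)\rtimes W(1)$ & $\C^{p|p}\tp\La(1)$ & $p\geqslant2$\\
e & $\osp(4|4)$ & $\bigl(\fsl_2\tp\La(2)\bigr)\rtimes W(2)$ & $\C^2\tp\La(2)$ & \\
f & $\osp(6|8)$ & $S(4)\rtimes\C$ & $\La^{\leqslant3}/\C$ & \\
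g & $\osp(8|8)$ & $W(4)$ & $\La(4)$ &
\end{tabular}
\caption{Spherical subalgebras of differential operators}
\label{T2}
\end{table}

\begin{propn}
\label{diffops}
All subalgebras in Table \ref{T2} are spherical.
\end{propn}
\begin{proof}
A differential operator of order less than $r$ on $U\tp\La(r)$ has zero supertrace. We use this to check the hypothesis of
Lemma \ref{isotropic}. In rows a and d, the operators of order zero form an isotropic subspace of half dimension.
In row b with $r=2$ and in row e, they form a subspace orthogonal to $\k$. It equals $\k^\perp$, because $4+12=16$ and $12+20=32$.
So $\k^\perp\subset\k$.

In the remaining cases $r\geqslant3$, so the algebras $\La(3)\rtimes W(3)$, $W(3)$, $S(4)$, and $W(4)$ are isotropic. Removing trivial
composition factors from the module does not change the form. Their dimensions are $32$, $24$, $49$, $64$, while those of $\g$ are
$64$, $49$, $99$, $128$. So they are maximal isotropic.
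\end{proof}

\subsection{Reduction to a simple ideal}
\label{SecReduction}
We use the graded version of Block's theorem \cite[\S5.1]{Kac}, \cite{Ch}. A finite-dimensional associative or Lie superalgebra with
non-zero multiplication and no proper non-zero ideal stable under a given Lie superalgebra of derivations is isomorphic to
$\Sigma\tp\La(r)$, with $\Sigma$ simple. Moreover, the derivations induce a transitive subalgebra of $W(r)$: the constant terms of its
elements span all $\partial/\partial\xi_i$.

\begin{lemma}
\label{free}
Let $x_i,y_i$, $i=1,\dots,t$, be odd operators on a finite-dimensional space with $[y_i,y_j]=0$ and $[x_i,y_j]=\delta_{ij}$.
Then the space is free over the Grassmann algebra on $y_1,\dots,y_t$.
\end{lemma}
\begin{proof}
A maximal free submodule is a direct summand, and $y_1\cdots y_t$ kills its complement. A vector $v$ annihilated by all $y_i$ equals
$y_1\cdots y_tx_t\cdots x_1v$, so it lies in the free summand. Hence the complement is zero.
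\end{proof}

\begin{lemma}
\label{clifford}
Let $\k\subset\gl(V)$ be irreducible, and let $A\subset\End V$ be the unital algebra generated by an ideal of $\k$.
Then $A\simeq\Sigma\tp\La(r)$ with $\Sigma$ simple, and $V\simeq U\tp\La(r)$ is free over $\La(r)$.
\end{lemma}
\begin{proof}
Let $N$ be a minimal non-zero $\k$-stable ideal of $A$. By irreducibility, $NV=V$ and $N$ annihilates no non-zero vector.
Hence for a non-zero $\k$-stable ideal $N'$ of $N$, the ideal $NN'N$ of $A$ is non-zero, and $N'=N$. By Block's theorem,
$N\simeq\Sigma\tp\La(r)$. Its unit acts identically on $V=NV$, so $N=A$. By transitivity, the $\La(r)$-span of $\k$ contains operators
$x_i$ with $[x_i,\xi_j]=\delta_{ij}$. Now apply Lemma \ref{free}.
\end{proof}

Let $\bar\k$ be the quotient of $\k$ by the scalars it contains. Recall from \cite{Kac} that a simple Lie superalgebra is classical
(we include simple Lie algebras) or is one of $W(r)$, $r\geqslant3$; $S(r)$, $\tilde S(r)$, $r\geqslant4$; $H(r)$, $r\geqslant5$.
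The even outer derivations of a classical one are spanned by at most one grading derivation. The only exception is
$\mathfrak{psl}(2|2)=H(4)$, where they form $\fsl_2$.

We say that $\k$ is {\em of Cartan type} if $\s\subset\bar\k\subset\der\s$, where either $\s$ is simple and not classical, or
$\s=H(4)$ and $\bar\k/\s\subset\fsl_2$ contains a non-zero nilpotent element.

\begin{propn}
\label{reduction}
Let $\k$ be spherical and irreducible, with $\k_\od\ne\g_\od$. Then $\k$ lies in a quasi-reductive subalgebra not containing $\g_\od$,
or in a subalgebra from Table \ref{T2}, or $\k$ is of Cartan type.
\end{propn}
\begin{proof}
Every subalgebra of $\gl(1|1)$ is quasi-reductive, so we exclude that case. Let $\bar I$ be a minimal ideal of $\bar\k$, let $I\subset\k$ be
its preimage, and let $A\simeq\Sigma\tp\La(r)$ be generated by $I$.

{\em Step 1: $r\geqslant1$.} The algebra $\k$ normalizes the supercentre $\La(r)$ of $A$. Hence
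$\k\subset\bigl(\gl(U)\tp\La(r)\bigr)\rtimes W(r)$. Let $d$ be the total dimension of $U$, so that $m=n=2^{r-1}d$.
For $\g=\gl(V)$, inequality (\ref{half}) gives $d^2+r\geqslant2^{r-1}d^2$. Thus $r=1$, or $d=1$ and $r\leqslant3$. We get rows a and b,
unless $r=1$ and $U$ is purely even or odd. In that case the ambient subalgebra is quasi-reductive, with odd part from row 4 of Table \ref{T1}.

For $\g=\osp(V)$, the adjunction $c\mapsto c^\dagger$ preserves $A$ and $\La(r)$ and commutes with $\ad\k$. The elements $c-c^\dagger$,
$c\in\La(r)$, generate a nilpotent $\k$-stable ideal, so they vanish. The form on $V$ is therefore the Berezin integral of a non-degenerate
$\La(r)$-bilinear form. By the Gram--Schmidt process we can take the latter constant. Hence
$\k\subset\bigl(\aut(U)\tp\La(r)\bigr)\rtimes W(r)$, where $\aut(U)$ preserves a form whose parity is that of $r$.
We have $d\geqslant2$, since otherwise $I\subset\La(r)$ would be both skew and self-adjoint. Now (\ref{half}) reads
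$$
\dim\aut(U)+r\geqslant2^{r-2}d^2.
$$
For odd $r$ we have $\aut(U)=\pe(\frac d2)$, of dimension $\frac{d^2}2$, and so $r=1$. As $\pe(1)$ is reducible, we get row d.
For even $r$ we have $\dim\aut(U)\leqslant\frac{d(d+1)}2$, which leaves $r=2$ and $\aut(U)=\fsl_2$. This is row e.

{\em Step 2: $A$ is simple and $A\ne\End V$.} Derivations of $A$ are inner. So $\k\subset(A+A')\cap\g$, where $A'$ is the supercommutant of $A$,
also a simple superalgebra. This subalgebra is quasi-reductive. If it contained $\g_\od$, then $A\cap\g$ would be a non-scalar subspace stable
under $[\g,\g]$. It would then contain $\g_\od$, which generates $\End V$.

{\em Step 3: $A=\End V$ and $\bar I$ is abelian.} The brackets in $I$ are scalar. Those of even elements have zero trace, so $I_\ev$ commutes
with $I$ and consists of scalars. The bracket is a non-degenerate form on $I_\od$, and $\End V$ is its Clifford algebra. Thus $\k$ lies in the
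quasi-reductive normalizer $I\rtimes\so(I_\od)$ of $I$, whose odd part is contained in $\k_\od$.

{\em Step 4: $A=\End V$ and $\bar I$ is not abelian.} By Block's theorem, $\bar I=\s\tp\La(t)$ with $\s$ simple. An element of $\k$ that
centralizes $\bar I$ commutes with $[I,I]$, hence is scalar. So $\bar\k\subset\der\bar I$.

Suppose that $t\geqslant2$, or that $t=1$ and $\s_\od\ne0$. Put $\fu=(\s\tp\fm)_\ev$. We claim that $\bar I_\od=[\fu,\bar\k_\od]$.
If $\s_\od\ne0$, then $[\fu,\s_\od]=(\s\tp\fm)_\od$ by simplicity of $\s$. The remaining quotient $\s_\od$ is obtained from $\s_\od\tp\La^1$ by
transitivity. If $\s_\od=0$, then $[\fu,\bar I_\od]=(\s\tp\fm^3)_\od$, and $\s\tp\La^1$ is obtained from $\s\tp\La^2$ in the same way.

Let $J\subset I$ consist of the operators with zero ordinary trace whose image lies in $\s\tp\La^t$. The symmetric form $\tr[x,y]$ on $\k_\od$
is $\k_\ev$-invariant, and $[\fu,J_\od]=0$. By the claim, $\tr[I_\od,J_\od]=0$. Hence $J$ is a non-zero abelian ideal of the irreducible algebra $I$.
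By Lemma \ref{clifford} it generates a Grassmann algebra, and being traceless it lies in the maximal ideal. Then $JV$ is a proper non-zero
$I$-submodule, a contradiction.

Thus either $t=0$, or $t=1$ and $\s$ is a Lie algebra. Suppose $\k$ is not of Cartan type. Then $\bar\k_\ev$ is reductive, and its centre acts
semisimply on $\k_\od$. A scalar commutator of even operators is zero, so the same holds for $\k_\ev$. The sum of the joint eigenspaces of its
centre is a $\k$-submodule of $V$, hence all of $V$. So $\k$ is quasi-reductive.
\end{proof}

\subsection{Subalgebras of Cartan type}
Let $\k$ be spherical, irreducible, and of Cartan type. By (\ref{half}), $mn\leqslant2\dim\k_\od$, and for general linear $\g$ even
$mn\leqslant\dim\k_\od$. We bound $m$ and $n$ from below using Lemma \ref{free}. Odd elements and semisimple even subalgebras of $\bar\k$
lift uniquely to $\k$.

\begin{lemma}
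\label{hamiltonian}
The case $\s=H(r)$ is impossible.
\end{lemma}
\begin{proof}
Realize $\s$ as $\La^{<r}/\C$ with the Poisson bracket. Choose as generators a hyperbolic pair $\xi,\eta$ and an orthonormal basis
$\theta_1,\dots,\theta_{r-2}$ of its complement. Put $h=\xi\eta\in\so_r$, $y_j=\theta_jh$, and $z_{jl}=\theta_j\theta_lh$ for $j\ne l$.
Then $z_{jl}\in\bar\k_\ev$. For $r=4$ this holds after an automorphism of $\s$, as $z_{12}$ is a nilpotent outer derivation.

We have $[z_{jl},\theta_l]=\pm y_j$ and $[z_{jl},y_i]=0$. By invariance of the form $\tr[x,y]$, the scalars $[y_i,y_j]$ and $[\theta_l,y_j]$,
$l\ne j$, vanish. The operator $h'=[\theta_j,y_j]$ differs from $\pm h$ by a scalar. It does not depend on $j$, by $\so_{r-2}$-symmetry.
So an eigenspace of $h'$ with non-zero eigenvalue is free over the Grassmann algebra on the $y_j$. Its dimension is at least $(2^{r-3}|2^{r-3})$.

Such an eigenspace exists. The element $\sqrt{-1}\,\theta_1\theta_2$ preserves it and has weights $\pm1$ on the span of $y_1,y_2$. Hence this
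element has at least three eigenvalues on $V$, and so does its conjugate $h$. Thus $h'$ has two eigenspaces with non-zero eigenvalues, and at least
one more eigenspace. It follows that $mn>4^{r-2}\geqslant2^r\geqslant2\dim\k_\od$.
\end{proof}

\begin{lemma}
\label{special}
Let $\s$ be $W(r)$, $S(r)$, or $\tilde S(r)$. Then either $m,n\geqslant2^{r-1}$, or the $\fsl_r$-module $V$ is the sum of a trivial module and
$\La^1\op\dots\op\La^{r-1}$, with alternating parities of the $\La^j$.
\end{lemma}
\begin{proof}
Put $h=\xi_1\partial_1-\xi_2\partial_2$. For $i\geqslant3$ put $y_i=\xi_ih$ and $x_i=\partial_i$; for $\tilde S(r)$ take
$x_i=(1+\xi_1\cdots\xi_r)\partial_i$. These elements commute with $h$ and satisfy $[y_i,y_j]=0$ and $[x_i,y_j]=\delta_{ij}h$ in $\s$.
The same relations hold in $\k$, because the form $\tr[x,y]$ is $\fsl_r$-invariant. Indeed, the weights of $y_i$ and $y_j$ are never opposite, and the
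$y_j$ lie in the irreducible component of $S(r)$ of degree $1$, which is not dual to the span of $\partial_1,\dots,\partial_r$.

So each eigenspace of $h$ with non-zero eigenvalue has dimension a multiple of $(2^{r-3}|2^{r-3})$. The spectrum of $h$ is integral and symmetric.
If the first alternative fails, there is a single positive eigenvalue, and its eigenspace is free of rank one. This eigenvalue is $1$, since
$\xi_1\partial_3$ acts non-trivially. Hence all non-trivial $\fsl_r$-constituents of $V$ are among the $\La^j$.

The eigenspace has $2^{r-2}$ distinct weights, obtained from one of them by adding weights of products of the $y_i$. Each is the weight of a monomial
that contains $\xi_1$ and omits $\xi_2$. There are exactly $2^{r-2}$ such monomials, so every $\La^j$ with $0<j<r$ occurs once. The parities alternate
because the $y_i$ are odd.
\end{proof}

\begin{propn}
\label{cartan}
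The subalgebra $\k$ is contained in one from rows c, f, g of Table \ref{T2}.
\end{propn}
\begin{proof}
By the two lemmas, $2^{r-1}(2^{r-1}-2)\leqslant mn\leqslant2\dim\k_\od\leqslant r2^r$. Hence $r\leqslant4$.

Let $\s=S(4)$ or $\tilde S(4)$. Then $\dim\k_\od=24$, so $mn=48$ and $\g$ is ortho-symplectic. By Lemma \ref{special}, $E=\La^2$ and
$O=\La^1\op\La^3$. The $\fsl_4$-module $E\tp O$ is a sum of four non-isomorphic irreducibles, of dimensions $4,4,20,20$. So $\k_\od$ is determined by
its isomorphism class, which is the same for both $\s$. It coincides with the odd part in row f. Since $\k_\od$ generates $\s$, we get $\s=S(4)$ and
$\k\subset\der\s=S(4)\rtimes\C$.

Let $\s=W(r)$, $r=3,4$. It has no outer derivations and no non-trivial central extensions \cite{Kac,Fu}, so $V$ is an irreducible $W(r)$-module.
For $r=3$ we have $m,n\geqslant3$ and $mn\leqslant24$. For $r=4$ we have $m,n\geqslant6$ and $mn\leqslant64$. In both cases $\dim V<2^{r+1}$.

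By \cite{BL}, a non-trivial irreducible finite-dimensional $W(r)$-module is, up to parity and duality, a module of tensor fields $\La(r)\tp N$ with $N$ an
irreducible $\gl_r$-module, or a space $d\Omega^j$ of exact forms. For $j\geqslant1$,
$$
\dim d\Omega^j\geqslant\dim\Omega^j-\dim\Omega^{j-1}\geqslant(r-1)2^r .
$$
So $V$ is a module of $\lambda$-densities, or $\La(r)/\C$, or the dual of the latter. For $\g=\gl(V)$, the bound $mn\leqslant r2^{r-1}$ leaves only $r=3$ and
$\dim V=7$, which is row c. For $\g=\osp(V)$ the module must be self-dual, so it consists of half-densities. Their form is even only for $r=4$, which is row g.
\end{proof}

We can now state the second result of the paper.

\begin{thm}
\label{main2}
Let $\g$ be $\gl(V)$ or $\osp(V)$, and let $\k\subset\g$ be a spherical subalgebra with $\k_\od\ne\g_\od$. Then, up to an automorphism of $\g$ and a change of
parity in $V$, it is contained in one of the following:
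\begin{itemize}
\item a proper parabolic subalgebra;
\item a quasi-reductive spherical subalgebra whose odd part differs from $\g_\od$ and is listed in Table \ref{T1};
\item a subalgebra listed in Table \ref{T2}.
\end{itemize}
All these subalgebras are spherical.
\end{thm}
\begin{proof}
Suppose that $V$ is reducible, and let $V_1$ be a minimal submodule. If $\g=\gl(V)$, or if $V_1$ is isotropic, its stabilizer is a proper parabolic subalgebra.
Otherwise $V_1$ is non-degenerate, and $\k$ lies in the quasi-reductive subalgebra $\osp(V_1)\op\osp(V_1^\perp)$. If $V$ is irreducible, apply Propositions
\ref{reduction} and \ref{cartan}. A subalgebra containing $\k$ is spherical, so the quasi-reductive ones that arise are described by Theorem \ref{main1}.
The last assertion follows from Proposition \ref{diffops}.
\end{proof}
\noindent
A subalgebra containing $\g_\od$ contains $[\g,\g]$ and is quasi-reductive. So Theorems \ref{main1} and \ref{main2} account for every maximal spherical
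subalgebra of $\gl(V)$ and $\osp(V)$.

\begin{thebibliography}{99}
\bibitem{AMS1} D. Algethami, A. Mudrov, V. Stukopin: {\em Quantum super-spherical pairs}, J. Algebra {\bf 674} (2025), 276--313.
\bibitem{AMS2} D. Algethami, A. Mudrov, V. Stukopin: {\em Graded Satake diagrams and super-symmetric pairs}, arXiv:2604.03394.
\bibitem{BL} J. Bernstein, D. Leites: {\em Irreducible representations of finite-dimensional Lie superalgebras of type $W$}, Selecta Math. Soviet. {\bf 3} (1983/84), 63--68.
\bibitem{Br} M. Brion: {\em Classification des espaces homog\`enes sph\'eriques}, Compositio Math. {\bf 63} (1987), 189--208.
\bibitem{Ch} S.-J. Cheng: {\em Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra {\bf 173} (1995), 1--43.
\bibitem{Fu} D. B. Fuks: {\em Cohomology of infinite-dimensional Lie algebras}, Consultants Bureau, New York, 1986.
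\bibitem{Kac} V. G. Kac: {\em Lie superalgebras}, Adv. Math. {\bf 26} (1977), 8--96.
\bibitem{Kr} M. Kr\"amer: {\em Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. {\bf 38} (1979), 129--153.
\bibitem{LS} D. Leites, A. Shapovalov: {\em Manin--Olshansky triples for Lie superalgebras}, arXiv:math/0004186.
\bibitem{Mik} I. V. Mikityuk: {\em On the integrability of invariant Hamiltonian systems with homogeneous configuration spaces}, Math. USSR-Sb. {\bf 57} (1987), 527--546.
\bibitem{MS} A. Mudrov, V. Stukopin: {\em Affine supersymmetric pairs}, arXiv:2608.22434.
\bibitem{Se} V. Serganova: {\em Classification of real simple Lie superalgebras and symmetric superspaces}, Funct. Anal. Appl. {\bf 17} (1983), 200--207.
\bibitem{Shch} I. Shchepochkina: {\em Maximal subalgebras of matrix Lie superalgebras}, arXiv:hep-th/9702122.
\bibitem{Sh1} A. Sherman: {\em Spherical supervarieties}, Ann. Inst. Fourier {\bf 71} (2021), 1449--1492.
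\bibitem{Sh2} A. Sherman: {\em Spherical indecomposable representations of Lie superalgebras}, J. Algebra {\bf 547} (2020), 262--311.
\bibitem{Sh3} A. Sherman: {\em Iwasawa decomposition for Lie superalgebras}, J. Lie Theory {\bf 32} (2022), 973--996.
\bibitem{Vin} E. B. Vinberg: {\em Complexity of actions of reductive groups}, Funct. Anal. Appl. {\bf 20} (1986), 1--11.
\end{thebibliography}

\end{document}
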